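\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{innerrep}{Theorem}
\newenvironment{repthm}[1]{\renewcommand\theinnerrep{#1}\innerrep}{\endinnerrep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\AAA}{\mathscr{A}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bS}{\mathbf{S}}

\title{\textbf{Substitution identities and $\gamma$-nonnegativity for poset associahedra}}
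\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite connected poset with a proper autonomous subposet $S$. When $S$ is a chain, Nguyen expressed the $h$-polynomial of the poset associahedron $\AAA(P)$ through the posets obtained by replacing $S$ with antichains. We prove such an identity for every $S$, with explicit coefficients built from order polynomials. We then use it to show that the $\gamma$-vector of $\AAA(P)$ is nonnegative whenever $P$ is obtained from dismantlable posets by repeated substitution. This covers all series-parallel posets and proves Gal's conjecture for the poset associahedra of lattices. The method also applies to a family of poset associahedra that are not flag.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{poset associahedron} $\AAA(P)$ of a finite connected poset $P$ is a simple polytope of dimension $|P|-2$, constructed by Galashin \cite{Gala}. Its faces are indexed by the tubings of $P$. Chains $C_n$ give associahedra, and the ordinal sums of antichains $A_1\oplus A_n$ give permutohedra. We write $h_P(x)$ for the $h$-polynomial of $\AAA(P)$.

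A subposet $S\subseteq P$ is \emph{autonomous} if each element of $P-S$ is above all of $S$, below all of $S$, or incomparable with all of $S$. Nguyen and Sack \cite{NS1} showed that reversing the order on $S$ does not change $h_P$. Let $P_i$ be the result of replacing $S$ with $A_i$. Settling a conjecture from \cite{NS2}, Nguyen \cite[Theorem 3.1]{Ng} proved that if $S\neq P$ is a chain of size $n$, then
\begin{equation}\label{eq:nguyen}
h_P(x)=\frac1{n!}\sum_{w\in\SSS_n}B_w(x)\,h_{P_{\ell_w}}(x).
\end{equation}
Here $\ell_w$ is the number of cycles of $w$, and $B_w$ is the product, over the cycle lengths $m$ of $w$, of the type B Narayana polynomials $B_m(x)=\sum_k\binom{m-1}{k}^2x^k$.

In this paper we remove the hypothesis that $S$ is a chain. Let $\Pi(S)$ be the set of partitions $\pi$ of $S$ into tubes whose quotient $S/\pi$ is a poset, and let $\Omega$ denote the order polynomial. Put
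\[
\Phi_S(t)=\sum_{\pi\in\Pi(S)}(x-1)^{|\pi|}\,\Omega\Big(S/\pi,\frac{t}{x-1}\Big)\prod_{\tau\in\pi,\ |\tau|>1}h_\tau(x)=\sum_i\varphi_i(S)\,t^i .
\]
Section \ref{sec:poly} defines a second explicit family of coefficients $W^i(S)$. Our main theorem is as follows.

\begin{repthm}{\ref{thm:main}}
Let $P$ be a connected poset and let $S\ne P$ be any autonomous subposet of size $n\ge1$. Let $P_i$ and $P^i$ be obtained by replacing $S$ with an antichain and with a chain of size $i$. Then
\[
h_P=\sum_{i=1}^n\varphi_i(S)\,h_{P_i}=\sum_{i=1}^n W^i(S)\,h_{P^i}.
\]
\end{repthm}

For a chain $S$ the first equality is \eqref{eq:nguyen}, and for an antichain $S$ the second equality inverts \eqref{eq:nguyen}. No information in $\Phi_S$ is superfluous: two posets can be exchanged in every $P$ without changing $h_P$ if and only if they have the same $\Phi$ (Corollary \ref{cor:complete}).

One motivation given in \cite{NS2} for identities of this kind was $\gamma$-nonnegativity. Gal \cite{Gal} conjectured that flag simple polytopes have nonnegative $\gamma$-vectors. Galashin \cite{Gala} asked whether all poset associahedra do, although they need not be flag. This was known when the Hasse diagram is a tree, since $\AAA(P)$ is then a chordal graph associahedron \cite{PRW}. Brooms were treated in \cite{NS2}, and \cite{NgT} surveys further results and conjectures.

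An element is \emph{doubly irreducible} if it has at most one lower cover and at most one upper cover. A poset is \emph{dismantlable} if deleting doubly irreducible elements, one at a time, can reduce it to a point. We call a connected poset \emph{tame} if such deletions can reduce it to a point or to a crown. Write $Q[\bS]$ for the result of substituting a nonempty poset $S_a$ for each $a\in Q$. Let $\DD$ be the smallest class that contains the one-element poset and contains $Q[\bS]$ whenever $Q$ is dismantlable and all $S_a\in\DD$.

\begin{repthm}{\ref{thm:gamma}}
If $Q$ is tame, $|Q|\ge2$, and $S_a\in\DD$ for all $a\in Q$, then $\AAA(Q[\bS])$ has a nonnegative $\gamma$-vector. In particular this holds for every connected member of $\DD$ with at least two elements.
\end{repthm}

The theorem applies to series-parallel posets, planar lattices, skew shapes, and posets whose Hasse diagram has one cycle. It also applies to every lattice whose poset associahedron is flag. We do not settle Galashin's question for arbitrary posets.

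Section \ref{sec:prelim} collects definitions. Section \ref{sec:main} reduces Theorem \ref{thm:main} to a statement about a convolution algebra, which is proved in Section \ref{sec:proof}. Section \ref{sec:gamma} proves Theorem \ref{thm:gamma} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Face numbers}

It is convenient to homogenize. Throughout, $u$ and $v$ are variables and
\[
s=u+v,\qquad p=uv,\qquad d=u-v .
\]
The $h$-polynomial of a simple polytope of dimension $e$ is $\sum_F d^{\dim F}v^{e-\dim F}$, summed over the nonempty faces. Setting $(u,v)=(x,1)$ gives the usual one. By the Dehn--Sommerville relations it equals $\sum_i\gamma_i\,p^is^{e-2i}$ for unique integers $\gamma_i$, which form the \emph{$\gamma$-vector}. So the $\gamma$-vector is nonnegative exactly when the $h$-polynomial lies in $\NN[s,p]$. From now on $h_P$ and $B_m$ denote the homogeneous polynomials, of degrees $|P|-2$ and $m-1$.

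\subsection{Poset associahedra}

All posets are finite.

\begin{definition}
A \emph{tube} of $P$ is a nonempty convex subset that is connected in the Hasse diagram. It is \emph{proper} if $1<|\tau|<|P|$. For disjoint subsets, $\sigma\prec\tau$ means that some element of $\sigma$ is below some element of $\tau$. A \emph{tubing} is a set of pairwise nested or disjoint proper tubes with no $\prec$-cycle. A \emph{tubing partition} of a poset $S$ is a partition into tubes with no $\prec$-cycle. We write $\Pi(S)$ for the set of tubing partitions, $S/\pi$ for the quotient poset, and $S/\tau$ for the contraction of one tube.
\end{definition}

A partition with no $\prec$-cycle automatically has convex blocks. Hence a partition lies in $\Pi(S)$ if and only if its blocks are connected in the comparability graph and are the fibers of an order-preserving map $S\to\mathbb R$.

Let $T$ be a set of pairwise nested or disjoint proper tubes. For $\tau\in T\cup\{P\}$, let $\pi_T(\tau)$ be the partition of $\tau$ into the maximal members of $T$ strictly inside $\tau$ and the remaining singletons. Then
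\begin{equation}\label{eq:criterion}
T\text{ is a tubing}\iff \pi_T(\tau)\in\Pi(\tau)\text{ for all }\tau\in T\cup\{P\}.
\end{equation}
Indeed, a cycle in $T$ gives a cycle in $\pi_T(\tau)$ for the smallest $\tau$ containing it. Conversely, singletons can be dropped from a cycle of blocks by transitivity and convexity. For a tubing $T$ we put $\tau/T=\tau/\pi_T(\tau)$.

\begin{thm}[{\cite[Theorem 1.2 and Corollary 2.7]{Gala}}]\label{thm:galashin}
Let $P$ be connected with $|P|\geq2$. There is a simple polytope $\AAA(P)$ of dimension $|P|-2$ whose nonempty faces correspond to the tubings of $P$ under reverse inclusion. The face of $T$ has codimension $|T|$ and is combinatorially equivalent to $\prod_{\tau\in T\cup\{P\}}\AAA(\tau/T)$.
\end{thm}

Put $\wt(T)=d^{|P|-2-|T|}v^{|T|}$ and $h_{P,T}=\prod_{\tau\in T\cup\{P\}}h_{\tau/T}$. Then
\begin{equation}\label{eq:face}
\sum_{T'\supseteq T}\wt(T')=v^{|T|}h_{P,T}.
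\end{equation}
For a partition $\pi$ into tubes, let $g_\pi$ be the product of $v\,h_\tau$ over the blocks with $|\tau|>1$. Grouping the tubings $T$ according to $\pi_T(P)$ gives
\begin{equation}\label{eq:rec}
d^2h_P=\sum_{\pi\in\Pi(P),\ |\pi|\ge2}d^{|\pi|}g_\pi .
\end{equation}

\subsection{Polynomials}\label{sec:poly}

For a positive integer $m$, the value $\Omega(Q,m)$ counts the order-preserving maps $Q\to\{1,\dots,m\}$. It is a polynomial in $m$ of degree $|Q|$. By reciprocity \cite[Section 3.15]{EC1}, $\Omega(Q,-1)$ equals $(-1)^{|Q|}$ if $Q$ is an antichain and equals $0$ otherwise. The homogeneous form of $\Phi_S$ is
\[
\Phi_S(t)=\sum_{\pi\in\Pi(S)}d^{|\pi|}\,\Omega(S/\pi,t/d)\,g_\pi .
\]
Note that $\Phi_{A_i}=t^i$, and that $\Phi_S(0)=0$ for nonempty $S$.

We use the standard convolution algebra of posets; see \cite{Foissy} for its relation to order polynomials. Its elements are functions from isomorphism classes of posets to $\mathbb Q(u,v)$, with product
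\[
(f*f')(S)=\sum_{I\text{ order ideal of }S}f(I)\,f'(S-I).
\]
The unit $1$ is the indicator function of the empty poset. All powers and inverses of functions are taken in this algebra. If $f(\emptyset)=0$, then $f^k(S)=0$ for $k>|S|$, so $f$ can be substituted into any power series.

Three functions will appear. The first is
\[
Z(S)=\Phi_S(d)=\sum_{\pi\in\Pi(S)}d^{|\pi|}g_\pi .
\]
The other two vanish on $\emptyset$. Suppose that $S\neq\emptyset$ has $c$ connected components, that $j$ of them have more than one element, and that $\eta$ is the product of the $h$-polynomials of those $j$ components. Then
\[
E(S)=h_{A_1\oplus S},\qquad W(S)=-d^{\,c-2}\big(vu^j+(-1)^cuv^j\big)\,\eta .
\]
For example, $W(A_1)=1$ and $W(A_2)=-s$. The function $W$ vanishes on connected posets with more than one element.

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $P$ be a connected poset and let $S\ne P$ be any autonomous subposet of size $n\ge1$. Let $P_i$ and $P^i$ be obtained by replacing $S$ with an antichain and with a chain of size $i$, and write $\Phi_S(t)=\sum_i\varphi_i(S)t^i$. Then
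\[
h_P=\sum_{i=1}^n\varphi_i(S)\,h_{P_i}=\sum_{i=1}^n W^i(S)\,h_{P^i}.
\]
\end{thm}

\begin{example}
For $S=A_1\oplus A_2$, the theorem reads
\[
h_P=\frac13h_{P_3}+\frac{1+x}{2}h_{P_2}+\frac{1+10x+x^2}{6}h_{P_1}=2h_{P^3}-(1+x)h_{P^2}.
\]
When $P=A_1\oplus S$, both expressions give $1+4x+x^2$.
\end{example}

Write $Q[a\to R]$ for the result of substituting $R$ for the single element $a\in Q$. We deduce the theorem from the following proposition.

\begin{prop}\label{prop:series}
Let $Q$ be connected with $|Q|\ge2$, and let $a\in Q$. Define $H_{Q,a}(R)=h_{Q[a\to R]}$ for $R\neq\emptyset$, and $H_{Q,a}(\emptyset)=0$. Then $H_{Q,a}$ is a power series in $Z-1$ with coefficients in $\mathbb Q(u,v)$.
\end{prop}

The deduction needs the relations among $\Phi$, $Z$, $E$ and $W$. Let $N=N(z)=\sum_{n\ge1}h_{C_{n+1}}z^n$, the generating function of the Narayana polynomials, and let $\zeta=(1+uN)/(1+vN)$.

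\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item[(a)] $\Phi_S(md)=Z^m(S)$ for every integer $m$.
\item[(b)] $Z=\dfrac{1+uE}{1+vE}$ and $W=\dfrac{s-vZ-uZ^{-1}}{d^2}=\dfrac{E}{1+sE+pE^2}$.
\item[(c)] The algebra homomorphism $f\mapsto\sum_{n\ge0} f(C_n)z^n$ sends $W,E,Z$ to $z,N,\zeta$. Moreover,
\begin{equation}\label{eq:N}
z=\frac{N}{1+sN+pN^2},\qquad \log\zeta=d\sum_{n\ge1}B_n\frac{z^n}{n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m\geq1$. A tubing partition $\pi$ together with an order-preserving map $S/\pi\to\{1,\dots,m\}$ is the same as a chain of ideals $\emptyset=I_0\subseteq\dots\subseteq I_m=S$ together with a tubing partition of each $I_j-I_{j-1}$. This proves (a) for $m\ge1$. Both sides are polynomials in $m$, because $Z^m=\sum_k\binom mk(Z-1)^k$.

(b) Apply \eqref{eq:rec} to $A_1\oplus S$. The block of the minimum is $A_1\oplus I$ for an ideal $I\ne S$, and the other blocks form an arbitrary tubing partition of $S-I$. Hence $dE=(1+vE)*(Z-1)$, which is the first formula.

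For connected $S$ with $|S|\geq2$, equation \eqref{eq:rec} gives $Z(S)=dv\,h_S+d^2h_S=du\,h_S$. Since $Z$ is multiplicative over components, $Z(S)=d^cu^j\eta$ in general. The quotient $S/\pi$ is an antichain only when $\pi$ is the partition into components. So (a) and reciprocity give $Z^{-1}(S)=(-d)^cv^j\eta$. This proves the first expression for $W$, and the second follows by substituting the formula for $Z$.

(c) The images of $W$ and $E$ follow from their definitions. Part (b) then gives the image of $Z$ and the formula for $z$. Since $N=z(1+uN)(1+vN)$, Lagrange inversion gives
\[
[z^n]\log\zeta=\frac dn\,[w^{n-1}]\big((1+uw)(1+vw)\big)^{n-1}=\frac dn B_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:series}]
Take $Q=P_1$, and let $a$ be the element that replaces $S$. Write $H_{Q,a}=\sum_{k\ge1}c_k(Z-1)^k$. Define a linear functional on polynomials by
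\[
L(\phi)=\sum_{k\geq1}c_k\sum_{m=0}^k(-1)^{k-m}\binom km\phi(md).
\]
The inner sum vanishes for $k>\deg\phi$. By Lemma \ref{lem:relations}(a), $L(\Phi_R)=h_{Q[a\to R]}$ for every nonempty $R$. Taking $R=A_i$ gives $L(t^i)=h_{P_i}$. Taking $R=S$ then gives the first equality.

By Lemma \ref{lem:relations}(b), $W$ is a power series in $Z-1$ with lowest term $(Z-1)/d$. Hence $H_{Q,a}=\sum_{i\geq1} c_i'W^i$ for some coefficients $c_i'$. By Lemma \ref{lem:relations}(c), $W^i(C_m)=\delta_{im}$. So $c_i'=h_{P^i}$, and evaluating at $S$ gives the second equality.
\end{proof}

To recover \eqref{eq:nguyen}, note that Lemma \ref{lem:relations} gives
\[
\sum_{n\geq0}\Phi_{C_n}(t)z^n=\zeta^{t/d}=\exp\Big(t\sum_{n\geq1} B_n\frac{z^n}{n}\Big).
\]
The exponential formula turns this into $\Phi_{C_n}(t)=\frac1{n!}\sum_{w\in\SSS_n}B_w\,t^{\ell_w}$. The invariance theorem of \cite{NS1} under flips also follows, since $\Phi_S$ is unchanged when the order on $S$ is reversed.

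\section{Proof of Proposition \ref{prop:series}}\label{sec:proof}

We induct on $|Q|$ and apply \eqref{eq:rec} to $Q[a\to R]$. The division of blocks into lower and upper ones below is adapted from \cite{NS1}. Call a function \emph{admissible} if it is a power series in $Z-1$. Admissible functions form an algebra.

Let $\pi$ be a tubing partition of $Q[a\to R]$ with at least two blocks. Call a block \emph{mixed} if it meets both $R$ and $Q-a$. Being connected, a mixed block contains elements of $Q-a$ comparable with $a$. Call the block \emph{lower} if all these elements are below $a$, \emph{upper} if all are above $a$, and \emph{two-sided} otherwise. By convexity, a two-sided block contains $R$, a lower block meets $R$ in an ideal, and an upper block meets $R$ in a filter. Two lower blocks would form a $\prec$-cycle, and so would two upper blocks.

We attach a \emph{shape} $\pi_0$ to $\pi$. If there is a two-sided block, shrink $R$ to a point. Otherwise write $R=I\sqcup M\sqcup J$, where $I$ lies in the lower block, $J$ lies in the upper block, and $M$ is the union of the blocks inside $R$. Shrink each nonempty one of $I,M,J$ to a point, order these points as $I<M<J$, and let the point $M$ be a block by itself. In either case $\pi_0$ is a partition of $Q[a\to C_m]$ for some $m\le3$. So there are finitely many shapes, and each has at least two blocks.

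The relation $\prec$ on $\pi$ is obtained from the relation on $\pi_0$ by substituting the blocks inside $R$ for the block $M$. To see this, note that comparabilities involving $Q-a$ are the same in both partitions. Among the blocks meeting $R$, the lower block precedes all others and the upper block follows all others, again in both partitions. Comparabilities inside $R$ add no further relation involving a mixed block, because $I$ is an ideal and $J$ is a filter. Also, shrinking does not affect whether a mixed block is connected.

It follows that $\pi_0$ is a tubing partition. It also follows that the tubing partitions of a given shape with no two-sided block correspond bijectively to the following data:
\begin{itemize}
\item an ideal $I$ and a disjoint filter $J$ of $R$, such that each of $I$, $M=R-I-J$ and $J$ is empty or nonempty as the shape prescribes;
\item an arbitrary tubing partition of $M$.
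\end{itemize}

A mixed block has the form $L[a\to R']$, where $R'\subseteq R$ and $L$ is a connected subposet of $Q$ that is determined by the shape, contains $a$, and has at least two elements. Therefore the contribution of one shape to the right side of \eqref{eq:rec}, as a function of $R$, is a constant times either $H_{L,a}$ (for a two-sided block) or
\[
f_1*f_2*f_3,\qquad f_1\in\{1,H_{L,a}\},\quad f_2\in\{1,Z-1\},\quad f_3\in\{1,H_{L',a}\}.
\]
By induction this is admissible, unless some mixed block contains all of $Q-a$.

In that case the shape consists of this block and the block $M$. If the block is lower, then $a$ is maximal in $Q$ and the contribution is $dv\,H_{Q,a}*(Z-1)$. If it is upper, then $a$ is minimal and the contribution is $dv\,(Z-1)*H_{Q,a}$. The element $a$ cannot be both maximal and minimal. Thus one of
\[
d^2H_{Q,a},\qquad H_{Q,a}*\big(d^2-dv(Z-1)\big),\qquad \big(d^2-dv(Z-1)\big)*H_{Q,a}
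\]
is admissible. Since $d^2-dv(Z-1)$ has an admissible inverse, $H_{Q,a}$ is admissible. \qed

\section{Nonnegativity of $\gamma$-vectors}\label{sec:gamma}

For $k\geq2$, the \emph{crown} $\Cr_k$ has $2k$ elements $a_i,b_i$ with $i\in\mathbb Z/k$, and its only relations are $a_i<b_i$ and $a_{i+1}<b_i$. Tame posets and the class $\DD$ were defined in the introduction. Deleting a doubly irreducible element preserves connectedness, so connected dismantlable posets are tame.

\begin{thm}\label{thm:gamma}
If $Q$ is tame, $|Q|\ge2$, and $S_a\in\DD$ for all $a\in Q$, then $\AAA(Q[\bS])$ has a nonnegative $\gamma$-vector. In particular this holds for every connected member of $\DD$ with at least two elements.
\end{thm}

Both expansions in Theorem \ref{thm:main} can involve cancellation, so we change basis from powers of $W$ to powers of $E$. Let $Q$ be any connected poset with $|Q|\geq2$. For positive integers $\bn=(n_a)_{a\in Q}$, let $Q[\bn]$ be obtained by substituting $C_{n_a}$ for each $a$. Put $X_a=N(z_a)$, and define a power series $\Lambda_Q$ in the variables $X_a$ by
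\[
\Lambda_Q=\sum_{\bn}h_{Q[\bn]}\prod_a z_a^{n_a}=\sum_{\mathbf k}\lambda_{\mathbf k}(Q)\prod_aX_a^{k_a}.
\]
By \eqref{eq:N}, the coefficients $\lambda_{\mathbf k}(Q)$ lie in $\mathbb Z[s,p]$, and only terms with all $k_a\ge1$ occur. Extracting the coefficient of $X_a^1$ is the same as extracting that of $z_a^1$, that is, as fixing $n_a=1$.

Apply the second equality of Theorem \ref{thm:main} at each element of $Q$ in turn. This gives $h_{Q[\bS]}=\sum_\bn h_{Q[\bn]}\prod_aW^{n_a}(S_a)$. By Lemma \ref{lem:relations}, $W$ and $E$ satisfy the same relation as $z_a$ and $X_a$. Therefore, for all nonempty posets $S_a$,
\begin{equation}\label{eq:lex}
h_{Q[\bS]}=\sum_{\mathbf k}\lambda_{\mathbf k}(Q)\prod_{a\in Q}E^{k_a}(S_a).
\end{equation}

For example, let $Q=C_2$, with variables $X=N(y)$ and $Y=N(z)$. Then $\Lambda_Q=yz(X-Y)/(y-z)$, and \eqref{eq:N} turns this into
\begin{equation}\label{eq:C2}
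\Lambda_{C_2}=\frac{XY}{1-pXY},\qquad\text{so that}\qquad h_{S\oplus S'}=\sum_{k\ge1}p^{k-1}E^k(S)\,E^k(S').
\end{equation}

Theorem \ref{thm:gamma} will follow from \eqref{eq:lex} and the next proposition.

\begin{prop}\label{prop:positive}
If $Q$ is tame and $|Q|\geq2$, then all coefficients of $\Lambda_Q$ lie in $\NN[s,p]$.
\end{prop}

\subsection{Adding a chain}

Let $P$ be connected with $|P|\ge2$. Choose as \emph{marks} either two elements $b<c$, or just one element, called $b$ or $c$. Let $P^{(n)}$ be obtained by adding a new chain $C$ of size $n$ above $b$ and below $c$, with only the relations forced by transitivity. If one mark is absent, its condition is dropped. Call a tubing of $P$ \emph{marked} if each of its tubes contains exactly one mark. The case $n=1$ of the next lemma is analogous to the construction of graph associahedra by shaving a cylinder in \cite{BV}.

\begin{lemma}\label{lem:chain}
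We have
\[
\sum_{n\ge0}h_{P^{(n)}}z^n=(1+sN+pN^2)\sum_{T\text{ marked}}(pN)^{|T|}\,h_{P,T}.
\]
\end{lemma}

\begin{proof}
Suppose first that there are two marks. The only cover relations involving $C$ lie along the path from $b$ through $C$ to $c$. So the tubes of $P^{(n)}$ are the intervals of $C$ and the \emph{lifts} $\tau\cup D$ of the tubes $\tau$ of $P$, where
\begin{itemize}
\item $D=C$ if $\tau$ contains both marks, and $D=\emptyset$ if it contains neither;
\item $D$ is any initial segment of $C$ if $\tau$ contains only $b$;
\item $D$ is any final segment of $C$ if $\tau$ contains only $c$.
\end{itemize}

Let $\tilde T$ be a set of pairwise nested or disjoint proper tubes of $P^{(n)}$. Let $T$ be the set of proper tubes of $P$ that have a lift in $\tilde T$. We claim that $\tilde T$ is a tubing if and only if $T$ is. The partitions $\pi_{\tilde T}(\tilde\tau)$ restrict on $P$ to the partitions $\pi_T(\tau)$ and to partitions with at most one block. An order-preserving map whose fibers are such a restriction extends to the blocks inside $C$: give them new increasing values, above that of $b$ and below that of $c$ whenever these marks lie in $\tilde\tau$. The claim now follows from \eqref{eq:criterion}.

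Fix a tubing $T$ of $P$. We sum $\wt(\tilde T)z^n=\wt(T)(dz)^n(v/d)^{|\tilde T|-|T|}$ over all $n$ and all $\tilde T$ lying over $T$. Let $r(T)$ be the number of tubes of $T$ containing exactly one mark. The other tubes of $T$ have unique lifts.

The lifts in $\tilde T$ that contain only $b$ are nested, and so are those that contain only $c$. Together they cut $C$ into consecutive pieces: one piece is added by each lift, and one piece is left in the middle. Each piece carries an arbitrary set of nested or disjoint intervals of size at least two, possibly including the whole piece. By the definition of $Z$, a possibly empty piece has generating function $\zeta$.

The smallest lift of each of the $r(T)$ tubes adds a possibly empty piece and contributes $\zeta$. Every further lift adds a nonempty piece and an extra tube, and so does every lift of $\{b\}$ or $\{c\}$ in $\tilde T$. An arbitrary sequence of such lifts of one tube contributes
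\[
\Big(1-\frac vd(\zeta-1)\Big)^{-1}=1+vN .
\]
Since $\zeta(1+vN)=1+uN$, the total is
\begin{equation}\label{eq:fiber}
\wt(T)\,(1+vN)^2\,\zeta\,(1+uN)^{r(T)}=\wt(T)\,(1+sN+pN^2)(1+uN)^{r(T)}.
\end{equation}

If $b$ is the only mark, the lifts of $\{c\}$ are absent. Instead, $P$ itself has a nested sequence of lifts ending with $P^{(n)}$, and these contribute $\zeta(1+vN)$. This replaces the factors for the middle piece and for $\{c\}$, so \eqref{eq:fiber} is unchanged. The case of a single mark $c$ is dual.

Finally, expand $(1+uN)^{r(T)}$ as a sum over the marked subsets of $T$, sum over $T$, and apply \eqref{eq:face}.
\end{proof}

\subsection{Crowns}

As we recall, crowns are considered under the name cyclic fences in \cite{Sack,NgT}. We claim no priority for the next formula, and we prove it to keep the paper self-contained.

\begin{lemma}\label{lem:crown}
For $k\ge2$, we have $h_{\Cr_k}=\sum_i\binom{k-1}{i}^2(4p)^is^{2k-2-2i}$.
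\end{lemma}

\begin{proof}
Number the $2k$ edges of the Hasse diagram cyclically. Deleting a nonempty set of edges cuts the cycle into arcs. The result is a tubing partition with at least two blocks exactly when edges of both parities are deleted.

An arc has the same tubings as a chain of the same size. Count each arc together with the deleted edge that follows it, and let $z$ record edges. The weights in \eqref{eq:rec} then have generating function $\alpha=dz(1+vN)=1-\zeta^{-1}$.

All nonempty sets of deleted edges together have weight $-2k[z^{2k}]\log(1-\alpha)$. Those of one given parity have weight $-k[z^{2k}]\log(1-\alpha_0)$, where $\alpha_0$ is the even part of $\alpha$. Write a bar for the substitution $z\mapsto-z$. Subtracting the two parities gives
\[
d^2h_{\Cr_k}=k\,[z^{2k}]\log\frac{(\zeta+\bar\zeta)^2}{4\zeta\bar\zeta}.
\]
By Lemma \ref{lem:relations}, $v\zeta+u\zeta^{-1}=s-d^2z$. With $\Delta=\sqrt{1-2sz+d^2z^2}$, this gives
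\[
\zeta=\frac{s-d^2z-d\Delta}{2v},\qquad \zeta^{-1}=\frac{s-d^2z+d\Delta}{2u},\qquad
\frac{(\zeta+\bar\zeta)^2}{4\zeta\bar\zeta}=\frac{s^2+4p-d^4z^2-d^2\Delta\bar\Delta}{8p}.
\]
The substitution $(u,v,z)\mapsto(s^2,4p,z^2)$ sends $s$, $d$, $\Delta$ to $s^2+4p$, $d^2$, $\Delta\bar\Delta$. So it sends $\zeta$ to the last expression. By \eqref{eq:N}, $h_{\Cr_k}=B_k(s^2,4p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}}

We first check that the relevant classes are closed under the operations we need.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(a)] A connected poset whose Hasse diagram has at most one cycle is tame.
\item[(b)] If $Q$ is tame, then so are $Q[\bn]$, every tube $\tau$ of $Q$, and $Q/\tau$.
\item[(c)] If $Q$ is dismantlable, then so are $A_1\oplus Q$ and every nonempty convex subposet of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Unless the poset is a point or a crown, its Hasse diagram has a leaf or is a cycle with a non-extremal element. Deleting that doubly irreducible element preserves the hypothesis, so we may induct.

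(b) If $Q$ is a point or a crown, use (a). Otherwise let $e$ be doubly irreducible with $Q-e$ tame, and induct on $|Q|$.

The chain replacing $e$ in $Q[\bn]$ can be deleted one element at a time, which leaves a substitution of chains into $Q-e$.

If $e\notin\tau$, then $\tau$ is a tube of $Q-e$. Also $e$ is doubly irreducible in $Q/\tau$, and $(Q/\tau)-e=(Q-e)/\tau$.

If $e\in\tau$ and $|\tau|>1$, then $e$ is doubly irreducible in $\tau$, and $\tau-e$ is a tube of $Q-e$. Since $\tau$ contains a lower or an upper cover of $e$, every element outside $\tau$ that is below (above) $e$ is also below (above) an element of $\tau-e$. Hence $Q/\tau=(Q-e)/(\tau-e)$. The case $\tau=\{e\}$ is trivial.

(c) A doubly irreducible element of $Q$ stays doubly irreducible in $A_1\oplus Q$ and in any convex subposet containing it. Induct on $|Q|$.
\end{proof}

Let $Q$ be tame with $|Q|\ge2$, and choose marks $b<c$, or a single mark, in $Q$. In $Q[\bn]$, mark the top of the chain at $b$ and the bottom of the chain at $c$. For $r\geq0$, define
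\[
D_r=\sum_\bn\ \sum_{T\text{ marked},\ |T|=r}h_{Q[\bn],T}\prod_az_a^{n_a},
\]
regarded as a series in the $X_a$. Say that a series is \emph{nonnegative up to degree $m$} if its coefficients of total degree at most $m$ in the $X_a$ lie in $\NN[s,p]$.

\begin{lemma}\label{lem:D}
If $\Lambda_R$ is nonnegative up to degree $m$ for every tame $R$ with $|R|\geq2$, then so is every $D_r$.
\end{lemma}

\begin{proof}
Let $D'_r$ be the part of $D_r$ in which no tube lies inside one of the substituted chains. In a marked tubing, the tubes inside a chain are nested top segments of the chain at $b$ or nested bottom segments of the chain at $c$. Each contributes a factor $h_{C_{j+1}}$, where $j\geq1$ is the number of elements it adds to the previous segment or to the mark. Contracting these tubes gives
\[
D_r=\sum_{i,j\geq0}X_b^iX_c^j\,D'_{r-i-j},
\]
where the index of an absent mark is $0$. So it suffices to treat $D'_r$.

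Let $(\bn,T)$ be counted by $D'_r$. A \emph{run} is a maximal set of consecutive elements of one chain that lie in the same tubes of $T$. Shrinking each run to a point gives a marked tubing $T_0$ of some $Q[\bm]$, with $|T_0|=r$ and all $m_a\le 2r+1$. Conversely, the pairs $(\bn,T)$ with a given $(\bm,T_0)$ are obtained exactly once each by inflating every element of $Q[\bm]$ to a nonempty chain.

For $\tau\in T_0\cup\{Q[\bm]\}$, let $R_\tau=\tau/T_0$. It has at least two elements and is tame by Lemma \ref{lem:closure}(b). The corresponding factor of $h_{Q[\bn],T}$ is the $h$-polynomial of $R_\tau$ with its uncontracted elements inflated and its contracted tubes left as points. Each element of $Q[\bm]$ is uncontracted in exactly one $R_\tau$.

So $(\bm,T_0)$ contributes a product of series, one for each $\tau$. That series is obtained from $\Lambda_{R_\tau}$ in two steps. First take the coefficient of the first power of each variable belonging to a contracted tube. Then rename each remaining variable as the $X_a$ of its chain.

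Consider a term of this product of degree at most $m$. The contracted tubes of $R_\tau$ are disjoint, and each contains an element whose variable occurs to a positive power in another factor. Hence the term of $\Lambda_{R_\tau}$ that is used also has degree at most $m$. All the coefficients involved therefore lie in $\NN[s,p]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
We show by induction on $m$ that $\Lambda_Q$ is nonnegative up to degree $m$, for all tame $Q$ at once. For $m\le1$ there are no terms. Assume the statement for $m-1$. By Lemma \ref{lem:D}, every $D_r$ is then nonnegative up to degree $m-1$. If $|Q|=2$, use \eqref{eq:C2}.

Suppose that $|Q|\ge3$ and $Q$ is not a crown. Choose a doubly irreducible $a$ such that $Q-a$ is tame. Mark the lower cover $b$ and the upper cover $c$ of $a$, whichever exist. With $D_r$ formed from $Q-a$, Lemma \ref{lem:chain} gives, after removing the term $n_a=0$,
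\[
\Lambda_Q=(sX_a+pX_a^2)\,D_0+(1+sX_a+pX_a^2)\sum_{r\ge1}(pX_a)^rD_r .
\]
Every $D_r$ is multiplied by a positive power of $X_a$, so $\Lambda_Q$ is nonnegative up to degree $m$.

Now suppose that $Q$ is a crown. The coefficient of $\prod_aX_a$ is $h_Q$, which lies in $\NN[s,p]$ by Lemma \ref{lem:crown}. Any other monomial has $k_a\ge2$ for some $a$. By duality we may assume that $a$ is maximal. Substituting $C_{n_a}$ for $a$ is the same as adding a chain of size $n_a-1$ above $a$. Form $D_r$ from $Q$ with the single mark $b=a$. Since $z_a(1+sX_a+pX_a^2)=X_a$, Lemma \ref{lem:chain} gives
\[
\Lambda_Q=X_a\sum_{r\ge0}(pX_a)^r\,[X_a^1]D_r .
\]
So a coefficient of degree $m$ with $k_a=r+1\ge2$ is $p^r$ times a coefficient of $D_r$ of degree $m-r<m$. It therefore lies in $\NN[s,p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
A nonempty convex subposet of $R[\bS]$ is a substitution of convex subposets of the $S_a$ into a convex subposet of $R$. By Lemma \ref{lem:closure}(c) and induction, $\DD$ is closed under taking nonempty convex subposets.

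We claim that $E(S)\in\NN[s,p]$ for all $S\in\DD$, and we induct on $|S|$. We have $E(A_1)=1$. If $|S|>1$, write $S=R[\bS]$ with $R$ dismantlable, $|R|\ge2$ and all $S_a\in\DD$. Then $A_1\oplus S$ is a substitution of $A_1$ and the $S_a$ into $A_1\oplus R$, which is tame by Lemma \ref{lem:closure}(c). Each $E^k(S_a)$ is a sum of products of values of $E$ on convex subposets of $S_a$, and these are smaller than $S$. The claim follows from \eqref{eq:lex} and Proposition \ref{prop:positive}.

Consequently $E^k(S)\in\NN[s,p]$ for all $k$ and all $S\in\DD$. Applying \eqref{eq:lex} and Proposition \ref{prop:positive} once more gives $h_{Q[\bS]}\in\NN[s,p]$. Finally, a connected member of $\DD$ with at least two elements equals $Q[\bS]$ for some connected dismantlable $Q$ with $|Q|\ge2$ and some $S_a\in\DD$.
\end{proof}

\subsection{Corollaries}

Kelly and Rival \cite{KR} proved that a finite lattice is dismantlable if and only if it has no induced subposet $\Cr_k$ with $k\ge3$. Finite planar lattices are dismantlable \cite{KR}. Recall that $\AAA(P)$ is \emph{flag} if a set of tubes is a tubing whenever each pair of its members is.

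\begin{cor}
Let $P$ be connected with $|P|\ge2$. The $\gamma$-vector of $\AAA(P)$ is nonnegative in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is series-parallel.
\item[(b)] $P$ is a convex subposet of a planar lattice, such as the poset of cells of a skew shape.
\item[(c)] The Hasse diagram of $P$ has at most one cycle.
\item[(d)] $P$ is a lattice and $\AAA(P)$ is flag.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) holds because $A_2$ and $C_2$ are dismantlable. Parts (b) and (c) follow from Lemma \ref{lem:closure}.

For (d), suppose that $P$ has an induced $\Cr_k$ with $k\geq3$, and consider the intervals $\tau_i=[a_i,b_i]$. For $i\neq j$ we have $a_i\le b_j$ exactly when $i=j+1$. So the $\tau_i$ are disjoint proper tubes, and $\tau_i\prec\tau_j$ exactly when $i=j+1$. Any two of them form a tubing, but all $k$ together do not. Thus $\AAA(P)$ is not flag. In case (d), $P$ is therefore dismantlable by \cite{KR}.
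\end{proof}

The argument for non-flagness does not use that $P$ is a lattice. So whenever $Q$ reduces to $\Cr_k$ with $k\ge3$, the polytopes in Theorem \ref{thm:gamma} are not flag and lie outside the scope of Gal's conjecture.

Finally, $\Phi_S$ records exactly what the $h$-polynomial can detect about an autonomous subposet.

\begin{cor}\label{cor:complete}
Nonempty posets $S$ and $S'$ satisfy $h_{Q[a\to S]}=h_{Q[a\to S']}$ for all connected $Q$ with $|Q|\ge2$ and all $a\in Q$ if and only if $\Phi_S=\Phi_{S'}$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. Conversely, assume that $h_{C_m\oplus S}=h_{C_m\oplus S'}$ for all $m\geq1$. We have $E^m(C_m)=1$ and $E^k(C_m)=0$ for $k>m$. So \eqref{eq:C2} and induction give $E^k(S)=E^k(S')$ for all $k$. By Lemma \ref{lem:relations}, $\Phi_S(md)=\Phi_{S'}(md)$ for all integers $m$, and hence $\Phi_S=\Phi_{S'}$.
\end{proof}

\end{document}
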